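\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Strange nonchaotic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\textit{Kepler}'s golden stars were identified as strange nonchaotic because the number of spectral peaks above a threshold $\sigma$ scales as $\sigma^{-\alpha}$ with $\alpha\approx1.5$, inside the accepted window $1<\alpha<2$. We prove that the two classic families of strange nonchaotic attractors have $\alpha=1$, outside this window. For a smooth quasiperiodically forced system with topological entropy $h$ and synchronization rate $\gamma>0$, we prove that $\alpha\le1+h/(h+2\gamma)$, and we construct golden mean attractors that attain equality at every $\alpha$ in the window. An intrinsic exponent $3/2$ therefore requires transient chaos with $h\ge2\gamma$, unless synchronization is slower than exponential.
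\end{abstract}

\maketitle

Four years of \textit{Kepler} photometry resolve the pulsations of RR Lyrae stars finely enough to test ideas from nonlinear dynamics. Lindner \textit{et al.}~\cite{Lindner} strobed the light curves of four stars with nearly golden frequency ratios and counted the Fourier peaks above a threshold $\sigma$. They found $N\propto\sigma^{-\alpha}$ with $\alpha\approx1.5$ and inferred a strange nonchaotic attractor. They later found similar slopes numerically in simple models~\cite{Lindner2016}. George, Ambika, and Misra~\cite{George} showed that red noise can imitate the scaling, and their bicoherence filter retained it only for KIC 4064484 and KIC 9453114. These studies all take $1<\alpha<2$ to be the signature of a noise-free strange nonchaotic attractor. Here we show that this premise fails for the classic attractors, and we replace it by a sharp inequality that turns the exponent into a lower bound on entropy.

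Strange nonchaotic attractors go back to the pinched map of Grebogi, Ott, Pelikan, and Yorke~\cite{Grebogi,Keller} and to Herman's forced projective maps~\cite{Herman}. The power law emerged from heuristic and numerical work on forced pendula and circle maps~\cite{Bondeson,Romeiras,Ding} and became a laboratory test~\cite{Ditto}. Since then, dimensions have been derived by following the images of a curve~\cite{Hunt,Groger}, and regularity has been estimated numerically with wavelets~\cite{Alseda}. We also follow the images of a curve. To our knowledge, the spectral exponent has not previously been determined rigorously for either classic family.

Strobing a two-frequency forced system at one of its periods gives a map
\begin{equation}
\theta'=\theta+\omega \pmod 1,\qquad x'=f(\theta,x).
\label{skew}
\end{equation}
Suppose the attractor is a measurable graph $x=\phi(\theta)$, with $\phi(\theta+\omega)=f(\theta,\phi(\theta))$. It is strange if $\phi$ agrees almost everywhere with no continuous function, and nonchaotic if its Lyapunov exponents in $x$ are negative. A Lipschitz observable $G$, such as the flux, defines the section $u(\theta)=G(\theta,\phi(\theta))$. The strobed signal has a line of height $|\hat u(k)|$ at frequency $k\omega$, so
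\begin{equation}
N(\sigma)=\#\{k:|\hat u(k)|>\sigma\},\quad
\alpha=\limsup_{\sigma\to0}\frac{\log N(\sigma)}{\log(1/\sigma)}.
\end{equation}
The slope $s$ of Ref.~\cite{Lindner} is $-\alpha$. If $u$ is strange, then $\alpha\ge1$, since otherwise its Fourier series would converge absolutely.

Start the system on a smooth curve $\phi_0$, let $\phi_{n+1}(\theta+\omega)=f(\theta,\phi_n(\theta))$, and put $u_n=G(\theta,\phi_n)$. The synchronization rate
\begin{equation}
\gamma=\liminf_{n\to\infty}-\frac1n\log\int_0^1|u_n-u|^2\,d\theta
\end{equation}
measures how fast the response locks onto the attractor. Below, $c$ and $C$ are positive constants that depend on the system and may change from line to line. We write $|t|_{\mathbb T}$ for the distance from $t$ to the nearest integer. The frequency is Diophantine if $|k\omega|_{\mathbb T}\ge c|k|^{-\tau}$ for some $\tau$ and all $k\ne0$, as are the golden mean and almost every number.

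We prove three results. First, let the map (\ref{skew}) be $C^\infty$ on a compact trapping region of any dimension, with topological entropy $h$. If $\gamma>0$, then
\begin{equation}
\alpha\le1+\frac{h}{h+2\gamma}.
\label{main}
\end{equation}

Second, let $\omega$ be Diophantine and consider either classic family. One is the pinched map $x'=2\kappa\cos(2\pi\theta)\tanh x$ with any $\kappa>1$, observed through $u=|x|$. The other is the action on directions $\phi\in\mathbb R/\pi\mathbb Z$ of any real analytic $A(\theta)\in SL(2,\mathbb R)$ that has a positive Lyapunov exponent but is not uniformly hyperbolic, observed through $u=e^{2i\phi}$. In both families, for all small $\sigma$,
\begin{equation}
\frac{c}{\sigma\log^{11}(1/\sigma)}\le N(\sigma)\le\frac{C\log(1/\sigma)}{\sigma},
\label{classic}
\end{equation}
so $\alpha=1$. The upper bound also holds for every Lipschitz function of $(\theta,u)$. The projective family contains the strange nonchaotic attractors of the Harper map~\cite{Ketoja} and of the overdamped pendulum with analytic two-frequency forcing~\cite{Bondeson}.

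Third, for every $\alpha_0\in(1,2)$ and every Diophantine $\omega$, there is a $C^\infty$ map (\ref{skew}) with a strange nonchaotic attractor that attracts almost every orbit, and a smooth observable, for which
\begin{equation}
N(\sigma)=\sigma^{-\alpha_0+o(1)},\qquad \alpha_0=1+\frac{h}{h+2\gamma}.
\label{sharp}
\end{equation}
Thus Eq.~(\ref{main}) cannot be improved at any ratio $h/\gamma$.

To count spectral lines, we measure the roughness of the section at a small scale $\delta$ by
\begin{align}
R_\delta(u)&=\sum_k\min(1,k^2\delta^2)\,|\hat u(k)|^2\nonumber\\
&\asymp\frac1\delta\int_0^\delta\|u(\cdot+t)-u\|_2^2\,dt .
\label{rough}
\end{align}
The two expressions agree within absolute constant factors, by Parseval's identity and $1-(\sin x)/x\asymp\min(1,x^2)$. Counting $|k|\le1/\delta$ separately gives
\begin{equation}
N(\sigma)\le3/\delta+R_\delta(u)/\sigma^2.
\label{count}
\end{equation}

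Yomdin's theorem~\cite{Yomdin} states that the $n$th image of a smooth curve under a $C^\infty$ map has length at most $e^{(h+o(1))n}$. Fix $h'>h$ and $0<\gamma'<\gamma$. The uniformly bounded functions $u_n$ then have total variation at most $Ce^{h'n}$, so $\|u_n(\cdot+t)-u_n\|_2^2\le Ce^{h'n}t$. Hence
\begin{equation}
R_\delta(u)\le C\big(e^{h'n}\delta+e^{-\gamma'n}\big).
\end{equation}
Choose $n$ with $\sigma\asymp e^{-(\gamma'+h'/2)n}$ and take $\delta=e^{-(h'+\gamma')n}$. Equation~(\ref{count}) gives $N(\sigma)\le Ce^{(h'+\gamma')n}$, so $\alpha\le(h'+\gamma')/(\gamma'+h'/2)$. Letting $h'\to h$ and $\gamma'\to\gamma$ proves Eq.~(\ref{main}).

Forced circle diffeomorphisms and monotone interval maps have $h=0$, because the rotation and the fibers both have zero entropy~\cite{Bowen}. Every strange section of such a smooth map therefore has $\alpha=1$ if it synchronizes exponentially.

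For the classic families we assume nothing about synchronization. Writing $\Lambda=\log(1/\delta)$, we prove that
\begin{align}
\|u(\cdot+t)-u\|_1&\le Ct\log^2(1/t),\label{U}\\
R_\delta(u)&\ge c\,\delta\Lambda^{-2},\label{L}
\end{align}
for $0<t\le1/2$ and small $\delta$. It suffices to prove Eq.~(\ref{L}) for some Lipschitz function $a$ of $(\theta,u)$, since Eq.~(\ref{rough}) gives $R_\delta(a)\le C(R_\delta(u)+\delta^2)$.

These two estimates imply Eq.~(\ref{classic}). As $u$ is bounded, Eq.~(\ref{U}) gives $R_\delta(u)\le C\delta\Lambda^2$, and Eq.~(\ref{count}) with $\delta=\sigma/\log(1/\sigma)$ is the upper bound. Setting $t=1/(2|k|)$ in Eq.~(\ref{U}) also gives
\begin{equation}
|\hat u(k)|\le C\log^2(2|k|)/|k|.
\label{decay}
\end{equation}
Now take $\sigma=\delta\Lambda^{-5}$. By Eq.~(\ref{decay}), the terms of $R_\delta(u)$ with $|k|>\Lambda^7/\delta$ total at most $C\delta\Lambda^{-3}$. So do the remaining terms with $|\hat u(k)|\le\sigma$. The lines above threshold must then supply $c\delta\Lambda^{-2}$, and each supplies at most $C\delta^2\Lambda^4$. Hence $N(\sigma)\ge c\delta^{-1}\Lambda^{-6}=c\sigma^{-1}\Lambda^{-11}$.

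For the pinched map, let $g=2\kappa|\cos2\pi\theta|$. The curves $\phi_0=2\kappa$ and $\phi_{n+1}(\theta+\omega)=g(\theta)\tanh\phi_n(\theta)$ decrease to the section $u=\phi$~\cite{Keller}. Put $P_n(\theta)=\prod_{j=1}^ng(\theta-j\omega)$. The function $v\mapsto\coth(1/v)$ has slope $[v\sinh(1/v)]^{-2}\le1$, so induction gives $1/\phi_{n+1}-1/\phi_n\le2/P_{n+1}$ almost everywhere. Therefore
\begin{equation}
0\le\log\frac{\phi_n}{\phi_{n+1}}\le\log\Big(1+\frac{4\kappa}{P_{n+1}}\Big)\le CP_{n+1}^{-1/2}.
\label{step}
\end{equation}

By the Diophantine condition, at most one factor of $P_n$ is below $cn^{-\tau}$. The function $\log\max(g,cn^{-\tau})$ has mean at least $\log\kappa$ and variation $O(\log n)$. Koksma's inequality bounds the error of its orbit average by this variation times the discrepancy, which decays as a power of $n$~\cite{Kuipers}. Thus
\[
P_n(\theta)\ge\kappa^ne^{-o(n)}\min_{1\le j\le n}g(\theta-j\omega)
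\]
uniformly in $\theta$. Since $g^{-1/2}$ is integrable, Eq.~(\ref{step}) gives $\|\log\phi_n-\log\phi\|_1\le Ce^{-cn}$. The function $w\mapsto\log\tanh e^w$ also has slope between $0$ and $1$, so
\begin{align*}
\|\log\phi_n(\cdot+t)-\log\phi_n\|_1&\le n\|\log g(\cdot+t)-\log g\|_1\\
&\le Cnt\log(1/t).
\end{align*}
Taking $n$ to be a large multiple of $\log(1/t)$ proves Eqs.~(\ref{U}) and (\ref{decay}) for $\log\phi$, and hence for $\phi$.

The lower bound comes from the lines near zero frequency. Let $a=\log(\phi/\tanh\phi)$, a Lipschitz function of $\phi$. Invariance reads
\begin{equation}
\hat a(k)=\widehat{\log g}(k)-(e^{2\pi ik\omega}-1)\,\widehat{\log\phi}(k).
\end{equation}
For even $k>0$, the first term has modulus $1/k$. If also $k\le1/\delta$ and $|k\omega|_{\mathbb T}\le c\Lambda^{-2}$, the second has modulus at most $1/(2k)$. The pigeonhole principle supplies at least $c\delta^{-1}\Lambda^{-2}$ such $k$. Each contributes at least $\delta^2/4$ to $R_\delta(a)$, which proves Eq.~(\ref{L}). The Supplemental Material below proves both estimates for the projective family.

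To attain larger exponents, we let the forcing inject orbits into a chaotic repeller. Take a tent map of slope $\lambda>2$, together with a complex amplitude that turns by $90^\circ$ whenever the orbit uses the right branch. Orbits that survive $n$ steps come from $2^n$ phase intervals of width about $\lambda^{-n}$. The quarter turns spread their power over about $\lambda^n$ lines of height $(\sqrt2/\lambda)^n$. The Supplemental Material builds a smooth map around this mechanism and proves Eq.~(\ref{sharp}) with
\begin{equation}
h=\log2,\quad\gamma=\log\frac\lambda2,\quad\alpha_0=\frac{\log\lambda}{\log(\lambda/\sqrt2)}.
\label{values}
\end{equation}
As $\lambda$ varies, $\alpha_0$ covers $(1,2)$. The choice $\lambda=2\sqrt2$ gives the stellar value $3/2$.

Observers count peaks in a finite transform, but finite length alone cannot raise the exponent above $\max(1,\alpha)$. Consider $M$ samples $u(\theta+m\omega)+e_m$, where the errors $e_m$ from noise or filled gaps have mean square $\nu$. Let $N_M(\sigma)$ count the bins above $\sigma$ in their discrete Fourier transform, normalized by $1/M$. This is at least the number of peaks. For $\max(1,\alpha)<p<2$ and $\sigma<1$, its average over $\theta$ obeys
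\begin{equation}
\langle N_M(\sigma)\rangle\le C_p\sigma^{-p}+C\nu\sigma^{-2},
\label{finite}
\end{equation}
with constants independent of $M$.

Indeed, choose $\max(1,\alpha)<p'<p$. The lines above $\sigma$ have total height $S\le C\sigma^{1-p'}$, and the rest have total power at most $C\sigma^{2-p'}$. A unit line adds at most $\min(1,1/(2d))$ to a bin at distance $d$. Contributions from $d>2S/\sigma$ total at most $\sigma/4$ in any bin. The nearer ones sum over all bins to at most $CS\log(2+S/\sigma)$, so they exceed $\sigma/4$ in at most $C_p\sigma^{-p}$ bins. By Parseval's identity, the weak lines and the errors exceed $\sigma/4$ in at most $C\sigma^{-p'}$ and $16\nu\sigma^{-2}$ bins on average. This proves Eq.~(\ref{finite}).

We have not reanalyzed the photometry, and two decades of thresholds cannot establish an asymptotic exponent. The measured slope could reflect noise or a crossover. But if it is the true exponent of a smooth system (\ref{skew}), then Eq.~(\ref{main}) with $\alpha=3/2$ demands
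\begin{equation}
h\ge2\gamma,
\end{equation}
and the factor 2 is optimal. A golden star would then either forget its initial state more slowly than any exponential or possess chaotic orbits alongside its nonchaotic attractor. Pulsation models can be checked for both.

\bigskip
\begin{center}\textbf{Supplemental Material}\end{center}

\textit{Projective family.}---Let $A_n(\theta)=A(\theta+(n-1)\omega)\cdots A(\theta)$ and $A_{-n}(\theta)=A_n(\theta-n\omega)^{-1}$. Put $w_n=n^{-1}\log\|A_n\|$ and $L=\inf_n\int w_n>0$. The attractor $\phi$ is the unstable Oseledets direction. We use three published facts.

(i) Analyticity gives $|\hat w_n(k)|\le C/|k|$, uniformly in $n$~\cite{Bourgain}.

(ii) Uniformly in $\theta$, $w_n\le L+o(1)$~\cite{Furman}.

(iii) Without uniform hyperbolicity, some phase $\theta_*$ and unit vector $v_*$ satisfy $|A_n(\theta_*)v_*|\le1$ for all $n\in\mathbb Z$~\cite{Damanik}.

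We first recall the large deviation argument of Bourgain and Jitomirskaya~\cite{BJ}. Fix a small $\epsilon$, and let $J=\lfloor\epsilon n\rfloor$ and $k_*=e^{\epsilon^2n}$. Since $|w_n(\theta+\omega)-w_n(\theta)|\le C/n$, a Fej\'er average over the shifts $j\omega$ with $|j|<J$ changes $w_n$ by at most $C\epsilon$. It multiplies $|\hat w_n(k)|$ by at most $\min(1,(J|k\omega|_{\mathbb T})^{-2})$.

Let $q\le CJ^\tau$ be the first continued fraction denominator of $\omega$ with $q\ge J$. Any $q$ consecutive multiples of $\omega$ are $1/(2q)$ separated, so their multipliers sum to at most $Cq/J$. By (i), the modes $q\le|k|\le k_*$ contribute at most $C\log k_*/J\le C\epsilon$. Among $0<|k|<q$, those with $|k\omega|_{\mathbb T}\ge J^{-1/2}$ contribute $O(\log q/J)$. The others are at least $cJ^{1/(2\tau)}$ from each other and from zero, so they contribute $o(1)$. The modes beyond $k_*$ have mean square at most $C/k_*$. By Chebyshev's inequality, $w_n\ge L-C\epsilon$ off a set of exponentially small measure.

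For any matrix $B$, the unit vectors with $|Bv|<r\|B\|$ have measure $O(r)$. Fubini's theorem therefore provides a unit vector $v$ and $c_0>0$ such that, for all $n$,
\begin{equation}
\operatorname{meas}\{\theta:\log|A_n(\theta)v|<0.9Ln\}\le Ce^{-2c_0n}.
\label{LDT}
\end{equation}
Let $\phi_n(\theta+n\omega)$ be the direction of $A_n(\theta)v$. Because $A_n$ preserves area, the sine of the angle between $\phi_n$ and $\phi_{n+1}$ at $\theta+n\omega$ is at most $C/(|A_n(\theta)v|\,|A_{n+1}(\theta-\omega)v|)$. By Eq.~(\ref{LDT}), $\phi_n$ converges exponentially in $L^1$ to an invariant direction $\phi$.

Let $a(\theta)$ be the logarithm of the stretching of $\phi(\theta)$ by $A(\theta)$. It is a Lipschitz function of $(\theta,u)$. For $n>m$, telescoping gives
\begin{equation}
\Big\|\log\frac{|A_nv|}{|A_mv|}-\sum_{j=m}^{n-1}a(\cdot+j\omega)\Big\|_1\le Ce^{-cm}.
\label{tele}
\end{equation}
In particular $\int a>0$, so $\phi$ is the unstable direction.

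The vector $A_nv$ is at most $e^{Cn}$ on a fixed complex strip and at least $e^{-Cn}$ on the real line. Truncating its Fourier series gives a real trigonometric polynomial $Q_n$ of degree at most $Cn$ with $|Q_n-A_nv|\le e^{-n}|A_nv|$. The direction of $Q_n$ is constant or takes each value at most $Cn$ times, so its variation is at most $Cn$. Hence $\|u(\cdot+t)-u\|_1\le Cnt+Ce^{-cn}$, which proves Eq.~(\ref{U}).

For Eq.~(\ref{L}), we adapt Goldstein and Schlag's idea that a large deviation forces a nearby complex zero~\cite{GS}. By the Fej\'er--Riesz theorem, $|Q_n(\theta)|=|\Pi_n(e^{2\pi i\theta})|$, where the polynomial $\Pi_n$ has at most $Cn$ roots $\zeta$, all with $|\zeta|>1$. For $n/3\le j\le2n/3$, put $\theta_j=\theta_*-j\omega$ and $\xi_j=e^{2\pi i\theta_j}$.

Matrices of determinant 1 satisfy $\|B_1B_2^{-1}\|\le|B_1v_*|\,\|B_2\|+\|B_1\|\,|B_2v_*|$, as follows by expanding a vector in the basis $B_2v_*,B_2v_*^\perp$. Apply this to $A_n(\theta_j)=A_{n-j}(\theta_*)A_{-j}(\theta_*)^{-1}$. By (ii) and (iii), $\log|\Pi_n(\xi_j)|\le0.7Ln$ for large $n$.

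Now let $r_n=e^{-c_0n}$. The Poisson kernel at $(1-r_n)\xi_j$ is at most $2/r_n$, and $\log|Q_n|\ge-Cn$. So Eq.~(\ref{LDT}) gives $\log|\Pi_n((1-r_n)\xi_j)|\ge0.8Ln$. Subtracting,
\begin{equation}
0.1Ln\le\sum_\zeta\frac{r_n}{|\xi_j-\zeta|}.
\end{equation}
Thus every $\xi_j$ lies within $Cr_n$ of a root of $\Pi_n$.

Given a small $\delta$, take $m=\lceil C_1\Lambda\rceil$ and $n=C_2m$, with $C_1$ and $C_2$ large integers. The disks of radius $cn^{-\tau}$ about the $\xi_j$ are disjoint and outnumber the roots of $\Pi_m$. Fix $j$ whose disk contains none of those roots. Let
\[
\mathcal DF(\theta)=-\sum_{k\ne0}|k|(1-\delta)^{|k|-1}\hat F(k)e^{2\pi ik\theta}
\]
be the inward derivative of the harmonic extension of $F$ at radius $1-\delta$. Then $|\mathcal DF|\le2\delta^{-2}\|F\|_1$, and the Cauchy--Schwarz inequality gives $|\mathcal DF|^2\le C\delta^{-3}R_\delta(F)$. Also
\begin{equation}
(\mathcal D\log|Q_n|)(\theta_j)=\sum_\zeta\operatorname{Re}\frac1{\zeta/\xi_j-1+\delta}.
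\end{equation}
Every term is at least $-1$, because $|\zeta|>1$. The nearby root contributes at least $1/(2\delta)$, because $r_n\le\delta^2$. The corresponding sum for $Q_m$ is $O(n^{1+\tau})$.

In Eq.~(\ref{tele}) we may replace $A_nv$ and $A_mv$ by $Q_n$ and $Q_m$, with total $L^1$ error below $\delta^2$. Applying $\mathcal D$ shows that $n-m$ values of $\mathcal Da$ sum to at least $1/(3\delta)$. Hence $R_\delta(a)\ge c\delta^3/(n\delta)^2\ge c\delta\Lambda^{-2}$. This proves Eq.~(\ref{L}) and completes Eq.~(\ref{classic}).

\textit{Extremal map.}---Fix $\lambda>2$ and $\rho=2/\lambda$. Let $K_0=[-1,1]$, let $K_1$ be the two closed intervals of radius $1/\lambda$ about $\pm1/2$, and let $T(x)=\lambda(1/2-|x|)$ on $K_1$. Define $K_{n+1}=K_1\cap T^{-1}K_n$. Then $K_n$ consists of $2^n$ intervals of length $2\lambda^{-n}$ and contains $K_{n+1}$ with margin $c\lambda^{-n}$.

All of the following functions are $C^\infty$. Extend $T$ to map $[-3,3]$ into itself. Let $b(x)$ equal $1$ on the left half of $K_1$ and $i$ on the right, with $|b|\le1$. Let $\eta(x)\in[0,1]$ equal $0$ on $K_2$ and $1$ off $K_1$. Let $H$ rise from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$ with $0\le H'\le3$, and abbreviate $H_j=H(z-j)$. The map is $\theta'=\theta+\omega$ and
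\begin{align}
x'&=(1-H_1)T(x)+H_1X(\theta),\nonumber\\
y'&=(1-H_1)b(x)y+H_1,\label{model}\\
z'&=(1-H_2)\big[\tfrac32z+(1-H_0)\eta(x)\big]+H_2Z(\theta),\nonumber
\end{align}
on $|x|\le3$, complex $|y|\le1$, and $0\le z\le5$. The observable is $G=\chi(x)\operatorname{Re}y$, where $\chi\not\equiv0$ is real, has mean zero, and is supported in $K_1$. The initial curve is $\phi_0=(0,0,4)$.

The forcing uses a small window $I=\{|\theta|\le2\ell\}$. We take $X=\theta/\ell$ on $I$ and $|X|\le3$ everywhere. Let $\beta_j(\theta)\in[0,1]$ equal $1$ on $\ell K_{j+1}$ and $0$ off $\ell K_j$, with $r$th derivative $O(\lambda^{jr})$. With $j(m)=\lceil m^{1/4}\rceil$, the series
\begin{equation}
Z_0(\theta)=\frac12\sum_{m\ge1}e^{-m^{1/3}}\beta_{j(m)}(\theta-m\omega)\le3
\label{Z}
\end{equation}
converges with all derivatives. Choose $Z_0\le Z\le4$, with $Z=Z_0$ for $|\theta|\le\ell$ and $Z=4$ off $I$. The region is then mapped into itself. We will take $\ell$ small, so that the shortest return time $m_0$ to $I$ is large.

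The variable $z$ is a timer that obeys four rules.

(a) If $z\le1$, then $x'=T(x)$ and $y'=b(x)y$.

(b) If $z\le2$, then $z'\ge3z/2$. If in addition $x\notin K_1$, then $z'\ge1/2$.

(c) If $z\ge2$, then $x'=X(\theta)$, $y'=1$, and $z'\ge\min(3,Z(\theta))$.

(d) If $z\ge3$, then $z'=Z(\theta)$, so the new state depends only on $\theta$.

\textit{Synchronization.}---Write $\theta_t=\theta+t\omega$, and call $t$ a visit if $\theta_t\in I$. For $\theta\in I$, let $d(\theta)=\sup\{n:\theta\in\ell K_n\}$, or $0$ if there is no such $n$. Define the lifetime
\[
\mathcal L(\theta)=6+\min\{d(\theta),\log^+_{3/2}(1/Z(\theta))\}.
\]
By (a)--(c), if $z\ge2$ at a visit $t$, then $z\ge2$ again within $\mathcal L(\theta_t)$ steps. The phases with $\mathcal L\ge B$ have measure at most $C\rho^B$.

Say that a visit $t'$ covers the times $t'<t\le t'+\mathcal L(\theta_{t'})$. If $t$ is uncovered, any orbit that had $z\ge2$ earlier has $z_t\ge3$. To see this, take the last $t'<t$ with $z_{t'}\ge2$. It is not a visit, or it would cover $t$. So $z_{t'+1}\ge3$, and $t'+1=t$. By (d), all such orbits coincide after time $t$.

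Of two visits $m$ steps apart, either the earlier has $d\le j(m)$ or, by Eq.~(\ref{Z}), the later has $Z\ge e^{-m^{1/3}}/2$. So one has lifetime at most $Cm^{1/3}$, with $C$ independent of $\ell$. Visits with $B\le\mathcal L<2B$ are therefore at least $\max(m_0,cB^3)$ apart. Of any $W$ consecutive times, they cover at most
\[
2B\Big[1+\frac{W+2B}{\max(m_0,cB^3)}\Big].
\]
All but at most one of the visits in $(-2n,0)$ have $\mathcal L\le Cn^{1/3}$. Summing over dyadic $B$, these cover at most $Cn^{1/3}+Cm_0^{-2/3}W$ of the $W$ times. This is less than $W$ if $\ell$ is small and $W$ is a large multiple of $n^{1/3}$.

Hence, if every time in $(-n,0)$ is covered, either a visit in $(-2n,0)$ has $\mathcal L\ge n-2W$, or a visit $t\le-2n$ has $\mathcal L\ge|t|-n$. These phases have measure at most $Cn\rho^{n-2W}$. For all other phases, $\phi_{n'}(\theta)=\phi_n(\theta)$ whenever $n'\ge n$. So $\phi_n$ converges almost everywhere to an invariant graph $\phi$, and $\gamma\ge\log(\lambda/2)$.

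Uncovered times have positive probability, so by ergodicity they recur for almost every phase. Every orbit with $z>0$ reaches $z\ge2$ by (b), and then merges with the graph. At uncovered times the derivative in $(x,y,z)$ vanishes. The graph thus attracts almost every orbit and is nonchaotic, in fact superstable.

\textit{Entropy.}---By the variational principle, it suffices to bound the entropy of each ergodic measure. If the measure gives no weight to $z\ge2$, then (b) forces $z=0$ and $x\in K_1$ at all times. The dynamics is then a rotation times a shift on two symbols, extended by rotations of $y$. Its entropy is at most $\log2$.

Otherwise $z\ge2$ recurs, and each such time erases the tangent components $dx$ and $dy$ at fixed $\theta$. Afterward $dx$ stays zero while $z\le1$. For $z\ge1$ we have $\partial z'/\partial x=0$, and $z$ cannot decrease before reaching $z\ge2$ again. The only exponent that can be positive is therefore that of the product of the factors $\partial z'/\partial z$. These have modulus at most $3/2$ unless $2<z<3$, where they are bounded independently of $\ell$.

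By (c) and (d), $2<z<3$ occurs at most once strictly between consecutive visits, so its frequency is at most $8\ell$. Ruelle's inequality~\cite{Ruelle} bounds the entropy by the sum of the positive exponents, here by $\log(3/2)+C\ell$. Thus $h\le\log2$ for small $\ell$, and Eq.~(\ref{main}) gives $\alpha\le\alpha_0$, with $\alpha_0$ as in Eq.~(\ref{values}).

\textit{Spectrum.}---Call $\theta\in\ell K_0$ bad if $\theta-m\omega\in\ell K_{j(m)}$ for some $m\ge1$, and good otherwise. We choose $\ell$ so that the bad fraction of $\ell K_n$ is small for all $n$ at once. Let $\mu_n$ be normalized length on $K_n$, and let $t_m\in[-1/2,1/2)$ equal $m\omega$ modulo 1. The bad fraction is at most $\sum_m\mu_n(K_{j(m)}+t_m/\ell)$.

Let $K_j^+$ be the $2\lambda^{-j}$ neighborhood of $K_j$, of length at most $6\rho^j$. For $n\ge j$, the measures $\mu_n$ and $\mu_j$ agree on whole components of $K_j$, so $\mu_n(K_j+t)\le\mu_j(K_j^++t)$. Summing over $n<j$ as well,
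\[
\int\sup_n\mu_n(K_j+t)\,dt\le6(j+1)\rho^j.
\]
Averaged over $1/\ell\in[Y,2Y]$, the supremum of the bad fractions is thus at most
\[
\frac6Y\sum_{m\ge1}\frac{(j(m)+1)\rho^{j(m)}}{|m\omega|_{\mathbb T}}\le\frac CY.
\]
We fix a large $Y$ and an $\ell$ that meets this bound.

If $\theta$ is good, then $Z(\theta)=0$. Also time $0$ is uncovered, since $6+j(m)<m$ for $m\ge m_0$. The attractor is therefore at $(\theta/\ell,1,0)$ at time $1$. If moreover $\theta\in\ell K_{n+1}$, then $z$ stays zero for $n$ more steps, and
\begin{equation}
u(\theta+(n+1)\omega)=\operatorname{Re}g_n(\theta/\ell).
\label{match}
\end{equation}
Here $g_n(x)=\chi(T^nx)\prod_{j<n}b(T^jx)$ on $K_n$, and $g_n=0$ elsewhere.

Define a test function by $\psi_n(\theta+(n+1)\omega)=\operatorname{Re}g_n(\theta/\ell)$ for all $|\theta|\le1/2$. For $n\ge1$, half of the itineraries have a real product of $b$'s and half an imaginary one, so $\|\psi_n\|_2^2=\ell\rho^n\|\chi\|_2^2/2$. By Eq.~(\ref{match}), $u=\psi_n$ on the support of $\psi_n$, except on a set of measure $C\ell\rho^n/Y$. For large $Y$ this gives
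\begin{equation}
\int u\,\psi_n\,d\theta\ge c\rho^n.
\label{corr}
\end{equation}
The function $\psi_n$ has mean zero on each of its $2^n$ shrinking intervals, so a continuous $u$ would give $o(\rho^n)$. The attractor is therefore strange.

The spectrum of $\psi_n$ is controlled by the parallelogram identity behind the Golay--Rudin--Shapiro polynomials~\cite{Rudin}. We have $g_{n+1}(x)=g_n(\lambda(1/2+x))+ig_n(\lambda(1/2-x))$. With $F_\pm=e^{\pm\pi i\xi}\hat g_n(\pm\xi/\lambda)$, this reads $\lambda\hat g_{n+1}(\pm\xi)=F_\pm+iF_\mp$. The cross terms cancel in the sum of the squared moduli, so by induction
\[
|\hat g_n(\xi)|^2+|\hat g_n(-\xi)|^2=2(2/\lambda^2)^n|\hat\chi(\xi/\lambda^n)|^2.
\]
Since $\hat\chi$ decays rapidly, $|\hat\psi_n(k)|\le C(\sqrt2/\lambda)^n$ and $\sum_k|\hat\psi_n(k)|\le C2^{n/2}$.

Let $S(\sigma)$ be the total height of the lines of $u$ above $\sigma$. Parseval's identity and Eq.~(\ref{corr}) give
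\[
c\rho^n\le C2^{n/2}\sigma+C(\sqrt2/\lambda)^nS(\sigma).
\]
Choose $n$ so that $\sigma$ is comparable to a small constant times $(\sqrt2/\lambda)^n$. Then $S(\sigma)\ge c2^{n/2}\ge c\sigma^{1-\alpha_0}$. For small $\epsilon>0$ and $\sigma'=\sigma^{1-\epsilon}$, the bound $\alpha\le\alpha_0$ gives $S(\sigma')\le(\sigma')^{1-\alpha_0-o(1)}=o(S(\sigma))$. Hence
\[
N(\sigma)\ge\frac{S(\sigma)-S(\sigma')}{\sigma'}\ge c\sigma^{-\alpha_0+\epsilon}
\]
for all small $\sigma$, so $N(\sigma)=\sigma^{-\alpha_0+o(1)}$. Finally, either $h<\log2$ or $\gamma>\log(\lambda/2)$ would now contradict Eq.~(\ref{main}). This proves Eqs.~(\ref{sharp}) and (\ref{values}).

\end{document}
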